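\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantitative bubbling for the conformal Dirac-Einstein problem and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We consider the conformal Dirac-Einstein functional on a closed spin three-manifold of positive Yamabe type, not conformal to the round sphere. For Palais-Smale sequences with nonnegative scalar part, we show that the norm of the gradient bounds the scales of all the bubbles and all their interactions. No classification of the bubbles is needed. In particular, positive solutions with bounded energy form a compact set. We then prove that the Aubin type inequality of Maalaoui and Martino is always strict on these manifolds, and that there are positive solutions of arbitrarily large energy, without any symmetry assumption.}

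\tableofcontents

\section{Introduction and main results}

Let $(M,g)$ be a closed connected Riemannian three-manifold with a fixed spin structure and spinor bundle $\Sigma M$. The Dirac-Einstein action couples the total scalar curvature to a spinor field, see \cite{KF}. When the metric varies only among the conformal metrics $u^4g$, the normalized action is
$$E(u,\psi)=\frac12\int_M uL_gu+\langle D_g\psi,\psi\rangle-u^2|\psi|^2\,dv_g,\qquad (u,\psi)\in\HH=H^1(M)\times H^{\frac12}(\Sigma M).$$
Here $L_g=-\Delta_g+\frac18R_g$ is the conformal Laplacian and $D_g$ is the Dirac operator. The Euler-Lagrange system is
\begin{equation}\label{el}
L_gu=|\psi|^2u,\qquad D_g\psi=u^2\psi .
\end{equation}
We call a solution \emph{positive} if $u>0$. Up to the sign of $u$, these are the solutions for which $u^4g$ is a metric.

Because of conformal invariance, $E$ violates the Palais-Smale (PS) condition. Maalaoui and Martino \cite[Theorem 1.1]{MM} described this failure in the spirit of Struwe \cite{St}. If the Yamabe constant $Y_g(M)$ is positive, then every (PS) sequence is bounded and, along a subsequence,
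\begin{equation}\label{dec}
(u_n,\psi_n)=(u_\infty,\psi_\infty)+\sum_{k=1}^m\beta_k\Big((R_n^k)^{-\frac12}\sigma_{n,k}^*U^k,\ (R_n^k)^{-1}\sigma_{n,k}^*\Psi^k\Big)+o(1)\quad\text{in }\HH .
\end{equation}
In this formula $(u_\infty,\psi_\infty)$ solves \eqref{el} on $M$, the bubbles $(U^k,\Psi^k)\in\dot H^1\times\dot H^{\frac12}$ solve \eqref{el} on $\R^3$, $x_n^k\to x^k$ in $M$, $R_n^k\to0$, the map $\sigma_{n,k}$ is the inverse of $y\mapsto\exp_{x_n^k}(R_n^ky)$, and $\beta_k$ is a cut-off equal to $1$ near $x^k$. We put
\begin{equation}\label{Vq}
V_n^k(x)=\frac{(R_n^k)^{\frac12}}{R_n^k+d(x,x_n^k)},\qquad q_n^{jk}=\frac{(R_n^jR_n^k)^{\frac12}}{R_n^j+R_n^k+d(x_n^j,x_n^k)} .
\end{equation}
The decomposition is called \emph{reduced} if every $U^k$ is nonzero and $q_n^{jk}\to0$ for $j\neq k$. This can always be arranged, see Section \ref{sPS}.

The same paper obtains a ground state under the assumption of a strict Aubin type inequality, and infinitely many solutions under the assumption of an isometric action with infinite orbits. Later, Borrelli and Maalaoui \cite{BM} proved decay of the bubbles and classified those of least energy, and manifolds with boundary were studied in \cite{BMM}. Perturbative existence results on spheres are in \cite{GMM,XXY}. Recently Maalaoui and Martino \cite{MM2} proved the strict inequality for a nonlocal equation in dimensions at least four, which in dimension four is the conformal Dirac-Einstein system. In dimension three we know of no general existence or compactness theorem.

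The decomposition \eqref{dec} gives no rates, and it leaves open whether solutions can bubble. Our first result settles both points when $u_n\geq0$. We shall refer to the assumption
\begin{equation}\tag{H}
Y_g(M)>0\ \text{ and }(M,g)\text{ is not conformally diffeomorphic to the round sphere }(S^3,g_0).
\end{equation}

\begin{theorem}\label{first}
Assume {\rm(H)}. Let $z_n=(u_n,\psi_n)$ be a (PS) sequence for $E$ with $u_n\geq0$ and with a reduced decomposition \eqref{dec}, where $m\geq1$. Set $\delta_n=\|dE(z_n)\|_{\HH^*}$. There is a constant $C$, independent of $n$, such that for $n$ large:
\begin{itemize}
\item[i)] $\displaystyle\sum_{k}R_n^k+\sum_{j\neq k}q_n^{jk}+\|u_\infty\|_{H^1}\sum_k(R_n^k)^{\frac12}\leq C\delta_n$;
\item[ii)] there are pairs $\tilde z_n=(\tilde u_n,\tilde\psi_n)$ with $\|z_n-\tilde z_n\|_\HH\leq C\delta_n$ such that, everywhere on $M$,
$$C^{-1}\tilde u_n\leq\|u_\infty\|_{H^1}+\sum_kV_n^k\leq C\tilde u_n,\qquad|\tilde\psi_n|\leq C\tilde u_n^2 .$$
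\end{itemize}
\end{theorem}

\begin{corollary}\label{compact}
Assume {\rm(H)}. For every $\Lambda$, the set of positive solutions of \eqref{el} with $E\leq\Lambda$ is compact in the $C^\infty$ topology.
\end{corollary}

\begin{remark}
The bound $R_n^k\leq C\delta_n$ is of optimal order: Lemma \ref{test} gives sequences with one bubble and $\delta_n\leq CR_n^1$. On the round sphere, both i) and the corollary fail because of the conformal group. We make no claim about sequences whose scalar part changes sign.
\end{remark}

For the scalar Yamabe equation, the proof of compactness through a Pohozaev identity and the positive mass theorem is due to Schoen \cite{Sc2}; see Li and Zhu \cite{LZ} for dimension three. Quantitative forms of Struwe's theorem were proved by Figalli and Glaudo \cite{FG} and Deng, Sun and Wei \cite{DSW} in Euclidean space, and by Chen and Kim \cite{CK} on manifolds. We use Schoen's sign argument, and an induction over the scales as in \cite{FG}. Those works rely on the classification of positive bubbles, which for \eqref{el} is available only at the lowest energy. We replace it by the inequality $|\psi|\leq Cu^2$. It makes the spinorial terms of the Pohozaev identity negligible, and all we then need to know about a bubble is that $-\Delta U^k$ has positive integral.

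We turn to existence. Let $P^-$ be the negative spectral projector of $D_g$, and let $I=\int\langle D_g\psi,\psi\rangle\big/\int u^2|\psi|^2$ when $u\psi\neq0$. The conformal invariant of \cite{MM} is
$$\tilde Y_g(M)=\inf\Big\{I\int_MuL_gu\,dv_g\ ;\ (u,\psi)\in\HH,\ u\psi\neq0,\ I>0,\ P^-(D_g\psi-Iu^2\psi)=0\Big\}.$$
It is shown there that $\tilde Y_g(M)\leq\tilde Y_{g_0}(S^3)$, and that $\tilde Y_{g_0}(S^3)$ is the product of the Yamabe constant $\frac34(2\pi^2)^{2/3}$ and the B\"ar-Hijazi-Lott invariant $\frac32(2\pi^2)^{1/3}$ of the sphere. The strict inequality, which is a hypothesis in \cite[Theorem 1.3]{MM}, holds whenever it can.

\begin{theorem}\label{second}
Assume {\rm(H)}. Then
$$\tilde Y_g(M)<\tilde Y_{g_0}(S^3)=\frac{9\pi^2}{4},$$
and \eqref{el} has a smooth positive solution of energy $\frac12\tilde Y_g(M)$. This is the least energy of a nonzero solution.
\end{theorem}

Our last result removes the symmetry assumption from \cite[Theorem 6.1]{MM}. It also gives positivity and the growth of the energies. In particular the energy bound in Corollary \ref{compact} is necessary, unlike in the three-dimensional Yamabe problem.

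\begin{theorem}\label{third}
System \eqref{el} has a positive solution with $\psi\neq0$ if and only if $Y_g(M)>0$. In that case there are $C>0$ and smooth positive solutions $z_k$, $k\geq1$, with
$$C^{-1}k^{\frac13}\leq E(z_k)\leq Ck^{\frac13}.$$
\end{theorem}

\section{Conformal operators, Green's functions and the Pohozaev identity}

From now on $Y=Y_g(M)=\inf\int uL_gu/\|u\|_6^2$ is positive. After scaling $g$, the injectivity radius is at least $3$. We write $L=L_g$ and $D=D_g$, we denote by $\|\cdot\|_p$ the $L^p$ norm, and $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. Conformal covariance reads
$$L_{w^4g}v=w^{-5}L(wv),\qquad D_{w^4g}\varphi=w^{-4}D(w^2\varphi).$$
Both $L$ and $D$ are invertible, the latter by the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14R_g$. We use the norms $\|u\|^2=\int uLu$ and $\|\psi\|=\||D|^{1/2}\psi\|_2$, and the embeddings $\HH\subset L^6\times L^3$ and $L^{6/5}\times L^{3/2}\subset\HH^*$. Weak solutions of \eqref{el} are smooth, by \cite[Theorem 3.1]{MM} and a bootstrap, and they satisfy
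\begin{equation}\label{en}
2E(u,\psi)=\|u\|^2=\int_Mu^2|\psi|^2=\int_M\langle D\psi,\psi\rangle .
\end{equation}

In normal coordinates, with the Bourguignon-Gauduchon trivialization of $\Sigma M$ (see \cite{BG,AGHM}), we have $dv_g=(1+O(|x|^2))dx$ and
\begin{equation}\label{ops}
L=-\Delta_0+O(|x|^2)\partial^2+O(|x|)\partial+O(1),\qquad D=D_0+O(|x|^2)\partial+O(|x|),
\end{equation}
uniformly in the center. Here $\Delta_0$ and $D_0$ are the Euclidean operators. On radial functions the second order error in $L$ is absent.

The Green's function $G$ of $L$ satisfies $C^{-1}\leq d(x,y)G(x,y)\leq C$, and $4\pi d(x,y)G(x,y)\to1$ uniformly as $d(x,y)\to0$. The kernel of $D^{-1}$ is $O(d(x,y)^{-2})$. In normal coordinates at $p$,
\begin{equation}\label{green}
G(p,x)=\frac1{4\pi|x|}+A(p)+O(|x|^{\frac12}),
\end{equation}
and the remainder has gradient $O(|x|^{-\frac12})$. By the positive mass theorem \cite{SY,LP}, \emph{{\rm(H)} implies $A(p)>0$ for every $p\in M$.}

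For $\alpha>3$, $0<\gamma<3$, $R>0$, $R'\geq0$ and $s=R+R'+d(x,x')$, we have
$$\int_M(R+d(y,x))^{-\alpha}(R'+d(y,x'))^{-\gamma}dv_g(y)\leq CR^{3-\alpha}s^{-\gamma}.$$
This is clear on the set where $R'+d(y,x')\geq s/2$. Its complement lies in $B_{s/2}(x')$, and there $R+d(y,x)\geq s/2$, so it contributes at most $Cs^{3-\alpha-\gamma}$. Writing $V_j,q_{jk}$ for the quantities in \eqref{Vq}, we deduce
\begin{equation}\label{conv}
\int_M\frac{V_j^5(y)}{d(x,y)}dv_g(y)\leq CV_j(x),\qquad\int_M\frac{V_j^4(y)}{d(x,y)^2}dv_g(y)\leq CV_j^2(x),
\end{equation}
\begin{equation}\label{inter}
\|V_j^5V_k\|_1+\|V_j^4V_k\|_{6/5}+\|V_j^3V_k\|_{3/2}\leq Cq_{jk}.
\end{equation}

We shall also need a subcritical approximation of \eqref{el}. For $\tau,t\geq0$ let $f_\tau(t)=t(1+\tau t^2)^{-1/4}$. This function is increasing and concave in $t$, and $\frac12f_\tau\leq tf_\tau'\leq f_\tau\leq t$. Moreover $tf_\tau'<f_\tau$ if $\tau,t>0$. The approximate system is
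\begin{equation}\label{elt}
Lu=f_\tau(u)f_\tau'(u)|\psi|^2,\qquad D\psi=f_\tau(u)^2\psi,
\end{equation}
which is \eqref{el} for $\tau=0$. For $u\geq0$ we define the residual
$$\Res_\tau(u,\psi)=\|Lu-f_\tau(u)f_\tau'(u)|\psi|^2\|_{6/5}+\|D\psi-f_\tau(u)^2\psi\|_{3/2}.$$

On $\R^3$ let $\partial_r$ be the radial derivative, $Xu=|x|\partial_ru+\frac12u$ and $X\psi=|x|\partial_r\psi+\psi$, and set
$$P_\rho(u)=\int_{\partial B_\rho}\frac\rho2|\nabla u|^2-\rho(\partial_ru)^2-\frac12u\,\partial_ru .$$

\begin{lemma}\label{poho}
Let $0\leq u\in W^{2,3}$ and $\psi\in W^{1,3}$ on a Euclidean ball $B_{\rho_0}$, and write $f=f_\tau(u)$, $f'=f_\tau'(u)$. For almost every $\rho<\rho_0$,
\begin{multline*}
\int_{B_\rho}(-\Delta_0u-ff'|\psi|^2)Xu+\langle D_0\psi-f^2\psi,X\psi\rangle\\
=P_\rho(u)+\frac12\int_{B_\rho}f(f-uf')|\psi|^2+O\Big(\rho\int_{\partial B_\rho}|\psi||\partial\psi|+u^2|\psi|^2\Big),
\end{multline*}
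with a universal constant in the last term.
\end{lemma}
\begin{proof}
Integration by parts gives $\int_{B_\rho}(-\Delta_0u)Xu=P_\rho(u)$. Using $D_0(|x|\partial_r\psi)=|x|\partial_rD_0\psi+D_0\psi$ for the first line, we have in the sense of distributions
\begin{align*}
2\langle D_0\psi,X\psi\rangle&=\sum_i\partial_i\Big(x_i\langle D_0\psi,\psi\rangle-\langle e_i\cdot|x|\partial_r\psi,\psi\rangle\Big),\\
2ff'|\psi|^2Xu+2f^2\langle\psi,X\psi\rangle&=\operatorname{div}\big(xf^2|\psi|^2\big)-f(f-uf')|\psi|^2 .
\end{align*}
It remains to integrate over $B_\rho$.
\end{proof}

\section{Regularization}

Let us call a pair $(u,\psi)\in C^2\times C^1$ \emph{$K$-controlled} if
$$u>0,\qquad0\leq Lu\leq Ku^5,\qquad|\psi|\leq Ku^2,\qquad|D\psi|\leq Ku^4 .$$
In this section we show that an almost critical point with $u\geq0$ lies within $O(\|dE\|)$ of a controlled pair. The first step applies the Lichnerowicz formula in a conformal metric, an idea that goes back to Hijazi \cite{Hi}.

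\begin{lemma}\label{sup}
Let $w\in C^{2,\alpha}(M)$, with $w>0$ and $Lw\geq0$. Let $\chi$ be a finite sum of spinors $\chi_i$ with $D\chi_i=\lambda_iw^2\chi_i$ and $|\lambda_i|\leq2$. Then
$$|\chi|\leq16\,Y^{-1}\|w\|_6\|w\chi\|_2\,w^2 .$$
\end{lemma}
\begin{proof}
The metric $h=w^4g$ has $R_h\geq0$ and volume $\|w\|_6^6$. The $C^2$ spinor $\varphi=w^{-2}\chi$ is a sum of eigenspinors of $D_h$ with eigenvalues $\lambda_i$, so $\|D_h^2\varphi\|_{L^2(h)}\leq4\|w\chi\|_2$. By Kato's inequality and the Lichnerowicz formula,
$$-\Delta_h|\varphi|+\tfrac14R_h|\varphi|\leq|D_h^2\varphi|$$
in the weak sense. For $t\geq0$ let $v_t=(|\varphi|-t)_+$ and $\omega(t)=\operatorname{Vol}_h\{|\varphi|>t\}$. Testing with $v_t$ and using $R_h\geq0$, we find
$$Y\|v_t\|^2_{L^6(h)}\leq\int_M|\nabla v_t|_h^2+\tfrac18R_hv_t^2\,dv_h\leq4\|w\chi\|_2\|v_t\|_{L^6(h)}\,\omega(t)^{\frac13}.$$
Hence $\omega(s)\leq a^6(s-t)^{-6}\omega(t)^2$ for $s>t$, where $a=4Y^{-1}\|w\chi\|_2$. By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, $\omega$ vanishes at $4a\,\omega(0)^{1/6}$.
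\end{proof}

\begin{lemma}\label{proj}
Let $w$ be as in Lemma \ref{sup}, let $\|w\|_6+\|\psi\|\leq\Lambda$, and put $e=D\psi-w^2\psi$. There is a $C^2$ spinor $\tilde\psi$ such that, with $C=C(M,g,\Lambda)$,
$$\|\psi-\tilde\psi\|+\|D\tilde\psi-w^2\tilde\psi\|_{3/2}\leq C\|e\|_{H^{-1/2}},\qquad|\tilde\psi|\leq Cw^2,\qquad|D\tilde\psi|\leq Cw^4 .$$
\end{lemma}
\begin{proof}
The operator $T\chi=D^{-1}(w^2\chi)$ is compact, injective and self-adjoint on $L^2$ with the norm $\|\chi\|_w=\|w\chi\|_2\leq C\|\chi\|$. Let $\tilde\psi$ be the orthogonal projection of $\psi$ on the sum of the eigenspaces of $T$ with eigenvalues at least $\frac12$. Lemma \ref{sup} applies to $\tilde\psi$ and to $T^{-1}\tilde\psi=w^{-2}D\tilde\psi$, and gives the pointwise bounds.

Let $\xi=T^{-1}(1-T)\tilde\psi$. Since $(1-T)\psi=D^{-1}e$, the spectral theorem gives
$$\|\psi-\tilde\psi\|_w+\|\xi\|_w\leq4\|(1-T)\psi\|_w\leq C\|e\|_{H^{-1/2}}.$$
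Now $D\tilde\psi-w^2\tilde\psi=w^2\xi$ and $D(\psi-\tilde\psi)=w^2(\psi-\tilde\psi-\xi)+e$. We conclude with the inequality $\|w^2\chi\|_{3/2}\leq\|w\|_6\|\chi\|_w$.
\end{proof}

\begin{proposition}\label{reg}
Given $\Lambda\geq1$, there are $K,C,\delta_0>0$ with the following property. If $z=(u,\psi)$ satisfies $u\geq0$, $\|u\|\geq\Lambda^{-1}$, $\|z\|_\HH\leq\Lambda$ and $\delta=\|dE(z)\|\leq\delta_0$, then there is a $K$-controlled pair $\tilde z$ with
$$\|z-\tilde z\|_\HH+\Res_0(\tilde z)\leq C\delta .$$
\end{proposition}
\begin{proof}
We may assume that $z$ is smooth. This is automatic if $\delta=0$. Otherwise we move $z$ by at most $\delta$, keeping $u\geq0$, and use that $dE$ is Lipschitz on bounded sets.

Put $h=|\psi|^2u\geq0$ and $w_0=L^{-1}h$. Then $\|u-w_0\|\leq C\delta$. For $\delta_0$ small, $w_0$ is therefore nonzero, hence positive. Lemma \ref{proj} with $w=w_0$ gives $\hat\psi$ with $\|\psi-\hat\psi\|\leq C\delta$ and $|\hat\psi|^2\leq C_1w_0^4$. Thus
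$$h\leq C_1w_0^5+e_0,\qquad e_0=\big|h-|\hat\psi|^2w_0\big|,\qquad\|e_0\|_{6/5}\leq C\delta .$$
Let $K=16C_1$ and define
$$w_{j+1}=L^{-1}\min\{h,Kw_j^5\}.$$
Since $G>0$, the functions $w_j$ are nonnegative and decrease with $j$. Put $d_j=w_0-w_j\geq0$. From $w_0^5\leq16(w_j^5+d_j^5)$ we get
$$0\leq Ld_{j+1}=(h-Kw_j^5)_+\leq e_0+Kd_j^5 .$$
So the numbers $a_j=\|Ld_j\|_{6/5}$ satisfy $a_0=0$ and $a_{j+1}\leq C_2(\delta+a_j^5)$. If $\delta_0$ is small, induction gives $a_j\leq2C_2\delta$. The bounded function $\tilde u=\lim w_j$ then satisfies
$$L\tilde u=\min\{h,K\tilde u^5\},\qquad\|L\tilde u-h\|_{6/5}+\|\tilde u-u\|\leq C\delta .$$
Again $\tilde u$ is nonzero, hence positive. It is $C^1$, so $L\tilde u$ is Lipschitz and $\tilde u\in C^{2,\alpha}$. Let $\tilde\psi$ be given by Lemma \ref{proj} with $w=\tilde u$. Since $\|h-|\tilde\psi|^2\tilde u\|_{6/5}\leq C\delta$, the pair $(\tilde u,\tilde\psi)$ has all the required properties once $K$ is enlarged.
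\end{proof}

\section{Quantitative description of the (PS) sequences}\label{sPS}

We first explain why \eqref{dec} can be taken reduced. If $q_n^{jk}\not\to0$, then along a subsequence $R_n^j$ and $R_n^k$ are comparable and $d(x_n^j,x_n^k)=O(R_n^j)$. Along a further subsequence the two terms add up, modulo $o(1)$, to one term of the same form. After all such mergers, $(U^k,\Psi^k)$ is the local weak limit of $z_n$ rescaled at $(x_n^k,R_n^k)$, so it solves \eqref{el} on $\R^3$. If $U^k=0$, then $\Psi^k$ is harmonic and in $L^3$, so the term vanishes and we discard it.

In the next two lemmas, $z_n=(u_n,\psi_n)$ is a (PS) sequence of $K$-controlled pairs with a reduced decomposition, and $m\geq0$. Passing to a subsequence, we assume $R_n^1\leq\dots\leq R_n^m\leq1$. If $u_\infty=0$ we let $N=m$. Otherwise we let $N=m+1$ and $R_n^N=1$, and we take for $x_n^N$ a fixed point. In this case $V_N$ is comparable to $1$ and $q_{kN}$ is comparable to $(R_n^k)^{1/2}$. In both cases $q_{jk}\to0$ for all $j\neq k$ in $\{1,\dots,N\}$. We put $W=\sum_{j\leq N}V_j$, and we often omit the index $n$, which is always large.

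The following bound is of the type found in the $C^0$ theory of Druet, Hebey and Robert \cite{DHR}.

\begin{lemma}\label{C0}
We have $u_n\leq CW$ on $M$.
\end{lemma}
\begin{proof}
By stereographic projection and regularity on $S^3$, we have $U^k\leq C(1+|x|)^{-1}$, see \cite{BM}. So \eqref{dec} gives a constant $K_0>0$ with $\|(u_n-K_0W)_+\|_6\to0$. In particular $\int_{Z}W^6\to0$, where $Z=\{u_n>2K_0W\}$.

For a constant $K_1\geq K_0$ put $v=(u_n-K_1W)_+$. Then
$$u_n^5\leq(2K_0W)^5+16K_1^5W^5\mathbf 1_Z+16v^5 .$$
By \eqref{conv} we have $L^{-1}(W^5)\leq CW$ and, uniformly in $x$,
$$L^{-1}(W^5\mathbf 1_Z)(x)\leq\Big(\int_MG(x,\cdot)^2W^4\Big)^{\frac12}\Big(\int_ZW^6\Big)^{\frac12}=o(1)W(x).$$
Since $u_n\leq KL^{-1}(u_n^5)$, it follows that
$$u_n\leq\big(C_3+o(1)K_1^5\big)W+16KL^{-1}(v^5),$$
where $C_3$ does not depend on $K_1$. Choose $K_1=K_0+C_3+1$. For $n$ large we get $v\leq16KL^{-1}(v^5)$, hence $\|v\|_6\leq C\|v\|_6^5$. As $\|v\|_6\to0$, this forces $v=0$.
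\end{proof}

We now split $z_n$ into pieces, without remainder. Take a Borel partition $M=\Omega_1\cup\dots\cup\Omega_N$ such that $V_j=\max_kV_k$ on $\Omega_j$, and define $z^{(j)}=(u^{(j)},\psi^{(j)})$ by
$$u^{(j)}=L^{-1}(\mathbf 1_{\Omega_j}Lu_n),\qquad\psi^{(j)}=D^{-1}(\mathbf 1_{\Omega_j}D\psi_n).$$
Let $z^{\geq i}=\sum_{j\geq i}z^{(j)}$, so that $z^{\geq1}=z_n$.

\begin{lemma}\label{split}
For $1\leq i,j\leq N$ we have
\begin{equation}\label{pieces}
0\leq Lu^{(j)}\leq CV_j^5,\quad|D\psi^{(j)}|\leq CV_j^4,\quad C^{-1}V_j\leq u^{(j)}\leq CV_j,\quad|\psi^{(j)}|\leq CV_j^2,
\end{equation}
\begin{equation}\label{flux}
\int_MLu^{(j)}\,dv_g\geq C^{-1}(R_n^j)^{\frac12},
\end{equation}
\begin{equation}\label{tail}
\Res_0(z^{\geq i})\leq\Res_0(z_n)+C\sum_{k<i\leq l}q_{kl}.
\end{equation}
\end{lemma}
\begin{proof}
On $\Omega_j$ we have $u_n\leq CV_j$ by Lemma \ref{C0}. Since $z_n$ is controlled, this gives the first two bounds in \eqref{pieces}. The upper bounds on $u^{(j)}$ and $\psi^{(j)}$ follow from \eqref{conv}.

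Let $j\leq m$. The function $-\Delta_0U^j$ is nonnegative and not identically zero, so there is $\zeta\in C_c^\infty(\R^3)$ with $0\leq\zeta\leq1$ and $c_j=-\int\zeta\Delta_0U^j>0$. Put $\zeta_n=\zeta\circ\sigma_{n,j}$. By weak convergence, $(R_n^j)^{-1/2}\int\zeta_nLu_n\to c_j$. Since $(R_n^j)^{-1/2}\zeta_n\leq CV_j$, the set $\Omega_k$ with $k\neq j$ contributes at most $C\int V_jV_k^5\leq Cq_{jk}\to0$. Therefore
$$\int_M\zeta_nLu^{(j)}\geq\tfrac12c_j(R_n^j)^{\frac12}.$$
This gives \eqref{flux}. It also gives $u^{(j)}\geq C^{-1}V_j$, because $G\geq C^{-1}d^{-1}$ and $\zeta_n$ is supported within distance $CR_n^j$ of $x_n^j$. For $j=m+1$ the same argument works with $\zeta_n=1$ and $c_j=\int Lu_\infty>0$.

Write $z^{\geq i}=(u',\psi')$. On $\Omega_l$ with $l\geq i$ we have $Lu'=Lu_n$ and $D\psi'=D\psi_n$, while \eqref{pieces} gives
$$\big||\psi_n|^2u_n-|\psi'|^2u'\big|\leq CV_l^4\sum_{k<i}V_k,\qquad|u_n^2\psi_n-u'^2\psi'|\leq CV_l^3\sum_{k<i}V_k .$$
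On $\Omega_k$ with $k<i$ we have $Lu'=0$, $D\psi'=0$ and
$$|\psi'|^2u'\leq C\sum_{l\geq i}V_l^4V_k,\qquad u'^2|\psi'|\leq C\sum_{l\geq i}V_l^3V_k .$$
So \eqref{tail} follows from \eqref{inter}.
\end{proof}

The main estimate concerns the most concentrated piece of $z^{\geq i}$. We allow $\tau>0$ for later use.

\begin{proposition}\label{key}
In the setting above assume {\rm(H)}. For $1\leq i\leq m$ and any numbers $\tau_n\geq0$, there is $C$ such that for $n$ large
$$R_n^i+\sum_{j>i}q_{ij}\leq C\Res_{\tau_n}(z^{\geq i}).$$
\end{proposition}
\begin{proof}
It is enough to prove the inequality along some subsequence of any given subsequence. Write $z^{\geq i}=(u,\psi)$, $\eps=R_n^i$, $p_n=x_n^i\to p$ and $V=V_i$.

\medskip\noindent\emph{Step I: the region where $V$ dominates.}
Define $r=r_n\in(0,1]$ by
$$\frac1r=1+\eps^{-\frac12}\sum_{j>i}V_j(p_n).$$
For $j>i$ we have $\eps\leq R_n^j$, hence $q_{ij}\leq\eps^{1/2}V_j(p_n)\leq2q_{ij}$. Thus $\eps/r$ is comparable to $\eps+\sum_{j>i}q_{ij}$. In particular $\eps/r\to0$, and we must show that $\eps/r\leq C\Res_{\tau_n}(u,\psi)$.

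We also have $r\leq\eps^{1/2}/V_j(p_n)\leq R_n^j+d(p_n,x_n^j)$. So $V_j\leq2V_j(p_n)$ on $B_{r/2}(p_n)$, and on this ball
\begin{equation}\label{dom}
\sum_{j>i}V_j\leq2\eps^{\frac12}r^{-1}\leq2V .
\end{equation}
Use normal coordinates at $p_n$ and put $s=\eps+|x|$, so that $V=\eps^{1/2}/s$ and $V^2\leq1/s$. By \eqref{pieces} and \eqref{dom}, on $B_{r/2}$,
$$u+s^2|Lu|\leq CV,\qquad|\psi|+s|D\psi|\leq CV^2 .$$
Apply interior elliptic estimates on $B_\eps$ and on dyadic annuli covering $B_{r/8}\setminus B_\eps$. On each of these regions, $s|\partial u|\leq CV$ holds pointwise, while $s^2|\partial^2u|\leq CV$ and $s|\partial\psi|\leq CV^2$ hold in $L^3$ mean. Since $\int V^6\leq C$, the norms of $Xu$ in $L^6(B_{r/8})$ and of $X\psi$ in $L^3(B_{r/8})$ are bounded.

\medskip\noindent\emph{Step II: the Pohozaev inequality.}
Let $\eps\leq\rho\leq r/8$. By \eqref{ops} and Step I, replacing $-\Delta_0,D_0$ by $L,D$ on the left-hand side in Lemma \ref{poho} produces an error of at most
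$$C\int_{B_{2\rho}}V^2+sV^4\leq C\eps\rho+C\eps^2|\log\eps| .$$
The volume integral on the right-hand side in that lemma is nonnegative. Hence, for almost every such $\rho$,
$$P_\rho(u)\leq C\Res_{\tau_n}(u,\psi)+C\eps\rho+C\eps^2|\log\eps|+C\rho\int_{\partial B_\rho}|\psi||\partial\psi|+u^2|\psi|^2 .$$
Set $w_n(y)=r\eps^{-1/2}u(ry)$, so that $P_{tr}(u)=\frac\eps rP_t(w_n)$. Fix $0<\theta\leq\frac1{16}$ and average over $\rho\in[\theta r,2\theta r]$. By Step I, the average of the last term is $O(\eps^2/(\theta r)^2)=o(\eps/r)$. Since $r\leq1$, we obtain
\begin{equation}\label{avg}
\frac1\theta\int_\theta^{2\theta}P_t(w_n)\,dt\leq C\frac r\eps\Res_{\tau_n}(u,\psi)+C\theta+o(1)
\end{equation}
as $n\to\infty$, with $C$ independent of $\theta$.

\medskip\noindent\emph{Step III: the limit of $w_n$.}
We may assume $r_n\to r_\infty\in[0,1]$. Write $w_n=\bar w_n+h_n$, where $\bar w_n$ comes from $u^{(i)}$ and $h_n$ from $\sum_{j>i}u^{(j)}$. Let $g_n$ be the metric $r^{-2}g$ in the coordinates $y$. By \eqref{pieces} and \eqref{dom}, on $B_{1/2}$,
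$$0\leq\bar w_n\leq C|y|^{-1},\quad|L_{g_n}\bar w_n|\leq C(\eps/r)^2|y|^{-5},\quad0\leq h_n\leq C,\quad|L_{g_n}h_n|\leq C(\eps/r)^2 .$$
Along a subsequence, $\bar w_n\to\bar w$ in $C^1_{loc}(B_{1/2}\setminus\{0\})$ and $h_n\to h$ in $C^1_{loc}(B_{1/2})$. The lower bound in \eqref{pieces} and the definition of $r$ give $h(0)\geq C^{-1}(1-r_\infty)$.

The measures $\nu_n=\eps^{-1/2}Lu^{(i)}dv_g$ have density at most $C\eps^2(\eps+d(\cdot,p_n))^{-5}$. By \eqref{flux} we may assume $\nu_n(M)\to a\in(0,\infty)$. For fixed $y\neq0$,
$$\bar w_n(y)=\int_MrG\big(\exp_{p_n}(ry),\xi\big)\,d\nu_n(\xi).$$
By the density bound, the set $\{d(\xi,p_n)>\sqrt{\eps r}\}$ contributes $O(\eps/r)$ both to this integral and to $\nu_n(M)$. Since $\sqrt{\eps r}=o(r)$, we find $\bar w(y)=a/(4\pi|y|)$ if $r_\infty=0$, and $\bar w(y)=ar_\infty G(p,\exp_p(r_\infty y))$ if $r_\infty>0$. In both cases, by \eqref{green}, the limit $w=\bar w+h$ satisfies
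$$w(y)=\frac a{4\pi|y|}+b+O(|y|^{\frac12}),\qquad b=ar_\infty A(p)+h(0),$$
and the remainder has gradient $O(|y|^{-1/2})$. Here $b>0$, because $A(p)>0$ and $h(0)\geq C^{-1}(1-r_\infty)$.

A direct computation gives $P_t(w)\to ab/2$ as $t\to0$. Fixing $\theta$ small and letting $n\to\infty$ in \eqref{avg}, we conclude that $\liminf\frac r\eps\Res_{\tau_n}(u,\psi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
There are finitely many orderings of the scales, so we may assume that they are ordered as above. Since $U^1\neq0$, the norms $\|u_n\|$ stay away from zero. Proposition \ref{reg} gives $K$-controlled pairs $\tilde z_n$ with $\|z_n-\tilde z_n\|_\HH+\Res_0(\tilde z_n)\leq C\delta_n$. They form a (PS) sequence with the same decomposition, and we apply the previous results to it. Summing the bounds on $u^{(j)}$ in \eqref{pieces} proves ii). By Proposition \ref{key} with $\tau_n=0$ and \eqref{tail},
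$$R_n^i+\sum_{j>i}q_{ij}\leq C\delta_n+C\sum_{k<i}\sum_{l>k}q_{kl},\qquad1\leq i\leq m .$$
By induction on $i$, all the left-hand sides are $O(\delta_n)$. This is i), since $q_{iN}$ is comparable to $(R_n^i)^{1/2}$ when $u_\infty\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Let $z_n$ be positive solutions with $E(z_n)\leq\Lambda$. By \eqref{en} and Lemma \ref{sup} with $w=u_n$, they are $K$-controlled for a fixed $K$. In particular $\|u_n\|_6\leq C\|u_n\|_6^5$, so $\|u_n\|_6\geq C^{-1}$. A subsequence is a (PS) sequence with $\delta_n=0$ and has a reduced decomposition. By Theorem \ref{first}, $m=0$. The limit $u_\infty$ is therefore nonzero, hence positive. By Lemma \ref{C0}, $u_n$ is uniformly bounded, and so is $\psi_n$. Elliptic estimates give convergence in $C^\infty$.
\end{proof}

\section{Existence of a positive ground state}\label{sex}

In this section we assume (H). The statements to be proved are conformally invariant, so we also assume $R_g>0$. We first extend compactness to the approximate system.

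\begin{proposition}\label{trunc}
Let $\tau_n\to0$, and let $z_n=(u_n,\psi_n)$ be smooth solutions of \eqref{elt} with $\tau=\tau_n$ and $u_n>0$, bounded in $\HH$. Then a subsequence converges in $\HH$ to a solution of \eqref{el}.
\end{proposition}
\begin{proof}
Let $f=f_{\tau_n}$ and $w=f(u_n)\leq u_n$. By concavity,
$$Lw=f'(u_n)Lu_n-f''(u_n)|\nabla u_n|^2+\tfrac18R_g\big(f(u_n)-u_nf'(u_n)\big)\geq0 .$$
Since $D\psi_n=w^2\psi_n$, Lemma \ref{sup} gives $|\psi_n|\leq Cu_n^2$. By \eqref{elt}, the pairs $z_n$ are then $K$-controlled for a fixed $K$, and $\psi_n$ is bounded in $W^{1,3/2}$.

We claim that $s_n=\tau_n\|u_n\|_\infty^2\to0$. Otherwise $s_n\to s\in(0,\infty]$ along a subsequence, and $\eps_n=\|u_n\|_\infty^{-2}\to0$. In normal coordinates at a maximum point of $u_n$, put $U_n(y)=\eps_n^{1/2}u_n(\eps_ny)$ and $\Psi_n(y)=\eps_n\psi_n(\eps_ny)$. These solve \eqref{elt} with $\tau=s_n$ for the rescaled metrics, and $0<U_n\leq U_n(0)=1$, $|\Psi_n|\leq K$. A subsequence converges locally in $C^1\times C^0$ to a solution $(U,\Psi)$ of \eqref{elt} on $\R^3$ with $\tau=s$, where $f_\infty=0$. By scale invariance of the norms,
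$$U\in L^6,\qquad\nabla U\in L^2,\qquad\Psi\in L^3,\qquad\partial\Psi\in L^{3/2}.$$
Also $U>0$, since $U$ is nonnegative and superharmonic with $U(0)=1$. By the H\"older and Hardy inequalities, $|\nabla U|^2+|y|^{-2}U^2+|\Psi||\partial\Psi|+U^2|\Psi|^2$ is integrable. So the boundary terms in Lemma \ref{poho} tend to zero along suitable radii $\rho\to\infty$. If $s<\infty$, this yields
$$\int_{\R^3}f_s(U)\big(f_s(U)-Uf_s'(U)\big)|\Psi|^2=0,$$
hence $\Psi=0$. Thus $U$ is harmonic, whether $s$ is finite or not. This contradicts $U\in L^6$ and $U(0)=1$, and proves the claim.

Since $|t^2-f_\tau^2|\leq\tau t^4$ and $|t-f_\tau f_\tau'|\leq2\tau t^3$, we get $\Res_0(z_n)\leq Cs_n\to0$. So a subsequence is a (PS) sequence for $E$, made of $K$-controlled pairs, with a reduced decomposition. If $m\geq1$, Proposition \ref{key} with $i=1$ gives $R_n^1\leq C\Res_{\tau_n}(z_n)=0$, which is absurd. Hence $m=0$.
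\end{proof}

To deal with the indefiniteness of $E$ we use $D^{-1}$, as is customary for the spinorial Yamabe problem (see \cite{Am}). Let
$$\mathcal X=\{(u,\varphi)\in H^1(M)\times L^2(\Sigma M);\ \|u\|=\|\varphi\|_2=1\},\qquad Q_f(u,\varphi)=\int_M\big\langle f(u)\varphi,D^{-1}(f(u)\varphi)\big\rangle .$$
We write $Q$ when $f(t)=t$. For $\tau,\eta\in(0,1]$ we take
$$f(t)=f_{\tau,\eta}(t)=f_\tau(t_+)\frac{t_+}{t_++\eta}.$$
This function is $C^1$ on $\R$, vanishes for $t\leq0$, and satisfies
\begin{equation}\label{f}
0\leq f\leq\min\{t_+,\tau^{-\frac14}t_+^{\frac12}\},\qquad0\leq f'\leq2,\qquad\tfrac12f\leq tf'\leq2f .
\end{equation}
The map $(u,\varphi)\mapsto f(u)\varphi\in L^{3/2}$ is $C^1$, because $f(u)\in L^6$ and $f'(u)\varphi\in L^2$ depend continuously on $(u,\varphi)$. So $Q_f$ is $C^1$. It is invariant under the free involution $(u,\varphi)\mapsto(u,-\varphi)$ of $\mathcal X$.

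The genus of a compact invariant set $\mathcal A\subset\mathcal X$ is the least $l$ for which there is a continuous map $\mathcal A\to\R^l\setminus\{0\}$ that is odd in $\varphi$. Let $\Gamma_k$ be the family of such sets with genus at least $k$, and put
$$\mu_k(f)=\sup_{\mathcal A\in\Gamma_k}\min_{\mathcal A}Q_f .$$
Take for $u$ the positive constant $u_0$ of norm one, and let $\varphi$ run over the unit sphere of the real span of the first $k$ positive eigenspinors of $D$. This set has genus $k$ by the Borsuk-Ulam theorem. On it $Q_f\geq f(u_0)^2/\lambda_k$, and $\lambda_k\leq Ck^{1/3}$ by Weyl's law. Hence, uniformly in $\tau$, $\eta$ and $k$,
\begin{equation}\label{low}
C^{-1}k^{-\frac13}\leq\mu_k(f_{\tau,\eta})\leq C .
\end{equation}

\begin{proposition}\label{minmax}
For every $k\geq1$ there is a smooth positive solution $z_k$ of \eqref{el} with $2E(z_k)=1/\mu_k$, where $\mu_k$ is the limit of $\mu_k(f_{\tau,\eta})$ along some sequence $(\tau,\eta)\to(0,0)$.
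\end{proposition}
\begin{proof}
Fix $f=f_{\tau,\eta}$. We check the (PS) condition for $Q_f$ on $\mathcal X$ at a level $\mu>0$. Given a (PS) sequence $(u_n,\varphi_n)$, put $\psi_n=D^{-1}(f(u_n)\varphi_n)$. Then
$$f(u_n)\psi_n=\mu\varphi_n+o(1)\ \text{ in }L^2,\qquad f'(u_n)\langle\varphi_n,\psi_n\rangle=\nu_nLu_n+o(1)\ \text{ in }H^{-1},$$
with $\nu_n=\int u_nf'(u_n)\langle\varphi_n,\psi_n\rangle$. By \eqref{f}, $f(u_n)$ is bounded in $L^{12}$, so $\psi_n$ is bounded in $W^{1,12/7}$. Along a subsequence, $u_n\to u$ weakly in $H^1$ and almost everywhere, $f(u_n)\to f(u)$ in $L^6$, and $\psi_n\to\psi$ in $L^3$. The first equation gives $\varphi_n\to\varphi=f(u)\psi/\mu$ in $L^2$. So the left-hand side of the second equation converges in $L^{6/5}$, and
$$\nu_n\to\nu=\mu^{-1}\int_Muf'(u)f(u)|\psi|^2\in[\mu/2,2\mu],$$
by \eqref{f} and $\|f(u)\psi\|_2=\mu$. Hence $u_n\to u$ in $H^1$.

By \eqref{low} and the equivariant deformation lemma \cite[Chapter II]{St2}, $\mu=\mu_k(f)$ is a critical value. At a corresponding critical point,
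\begin{equation}\label{crit}
\mu\nu Lu=f(u)f'(u)|\psi|^2,\qquad\mu D\psi=f(u)^2\psi,\qquad\|u\|=1,\qquad\|\psi\|\leq C,
\end{equation}
with $\mu/2\leq\nu\leq2\mu$ and $C$ independent of $\tau,\eta$. In particular $Lu\geq0$, so $u\geq0$.

Let $\eta\to0$ with $\tau$ fixed. By \eqref{f} we have $f(u)^2\leq\tau^{-1/2}u$ and $ff'\leq2\tau^{-1/2}$. So \eqref{crit} bounds $\psi$ in $W^{1,2}$, and then $u$ in $W^{2,3}$. Along a subsequence, $\mu$ and $\nu$ converge, $u$ converges in $H^1\cap C^0$, and $\psi$ converges in $H^{1/2}$. Moreover $f\to f_\tau$ and $ff'\to f_\tau f_\tau'$ locally uniformly on $[0,\infty)$. The limit therefore satisfies \eqref{crit} with $f=f_\tau$. It has $u>0$ because $G>0$, and it is smooth by a bootstrap.

The pair $(\mu^{-1/2}u,(\mu\nu)^{-1/2}\psi)$ now solves \eqref{elt} with parameter $\tau\mu$, and its scalar part has squared norm $1/\mu$. By \eqref{low}, these pairs stay bounded in $\HH$ as $\tau\to0$. Proposition \ref{trunc} gives a strong limit $z_k$ solving \eqref{el}. Its scalar part is nonnegative with squared norm $1/\mu_k$, hence positive, and \eqref{en} gives its energy.
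\end{proof}

For the strict inequality we correct the scalar part of the standard bubble by the Green's function, following Schoen \cite{Sc1}. For a constant unit spinor $\Psi_0$, the pair
$$U=\sqrt3\,(1+|x|^2)^{-\frac12},\qquad\Psi=\sqrt3\,(1+|x|^2)^{-\frac32}(1-x)\cdot\Psi_0$$
solves \eqref{el} on $\R^3$. It satisfies $|\Psi|^2=\frac13U^4$ and
$$S:=\tfrac13\int_{\R^3}U^6=\frac{9\pi^2}4,\qquad\kappa:=\tfrac13\int_{\R^3}U^5=4\pi\sqrt3 .$$
Let $U_\eps=\eps^{-1/2}U(\cdot/\eps)$ and $\Psi_\eps=\eps^{-1}\Psi(\cdot/\eps)$. Fix normal coordinates at a point $p$ and a radial cut-off $\beta$, equal to $1$ on $B_1$ and supported in $B_2$. The function $H=G(p,\cdot)-\beta/(4\pi|x|)$ is continuous, with $H(p)=A(p)>0$. Define
$$u_\eps=\beta U_\eps+\kappa\eps^{\frac12}H,\qquad\psi_\eps=\beta\Psi_\eps .$$

\begin{lemma}\label{test}
For small $\eps$ we have $u_\eps>0$ and $\Res_0(u_\eps,\psi_\eps)=O(\eps)$. With $b=\kappa^2A(p)$,
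$$\|u_\eps\|^2=S+b\eps+o(\eps),\qquad\int_Mu_\eps^2|\psi_\eps|^2=S+2b\eps+o(\eps),\qquad\int_M\langle D\psi_\eps,\psi_\eps\rangle=S+o(\eps).$$
\end{lemma}
\begin{proof}
We have $u_\eps=\kappa\eps^{1/2}G(p,\cdot)+\beta Z_\eps$, where $Z_\eps=U_\eps-\sqrt{3\eps}/|x|$ is radial and
$$|Z_\eps|+|x||\nabla Z_\eps|\leq C\eps^{\frac52}|x|^{-1}(\eps+|x|)^{-2}.$$
This shows that $u_\eps>0$ away from $p$, while near $p$ positivity follows from $H>0$. The right-hand side above is $O(\eps^2)$ in $L^{6/5}$. In $Lu_\eps$ the two Dirac masses cancel, so \eqref{ops} gives
$$\|Lu_\eps-\tfrac13\beta U_\eps^5\|_{6/5}=O(\eps^2),\qquad|D\psi_\eps-\beta U_\eps^2\Psi_\eps|\leq\frac{C\eps}{\eps+|x|}.$$
The bound on the residual follows, because $\|U_\eps^4\|_{6/5}+\|U_\eps^3\|_{3/2}=O(\eps^{1/2})$. For the three expansions we use, for any $l\geq1$,
$$\tfrac13\int_M\beta^lU_\eps^6=S+O(\eps^2),\qquad\tfrac13\int_M\beta^lU_\eps^5H=\kappa\eps^{\frac12}(A(p)+o(1)),\qquad\int_M\beta^lU_\eps^4=O(\eps),$$
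together with $\int\eps(\eps+|x|)^{-1}|\psi_\eps|=O(\eps^2|\log\eps|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\mu^*=\sup_{\mathcal X}Q$, so that $Q(u,\varphi)\leq\mu^*\|u\|^2\|\varphi\|_2^2$ for all $u,\varphi$. If $(u,\psi)\in\HH$, $\lambda\in\R$ and $e=D\psi-\lambda u^2\psi$, then
\begin{equation}\label{Qid}
\lambda^2Q(u,u\psi)=2\lambda\int_Mu^2|\psi|^2-\int_M\langle D\psi,\psi\rangle+\int_M\langle e,D^{-1}e\rangle .
\end{equation}
Apply this to $(u_\eps,\psi_\eps)$ with $\lambda=1$. By Lemma \ref{test}, the last term is $O(\eps^2)$, and for $\eps$ small
$$\mu^*\geq\frac{S+4b\eps}{(S+b\eps)(S+2b\eps)}+o(\eps)=\frac1S+\frac{b\eps}{S^2}+o(\eps)>\frac1S .$$

Next let $(u,\psi)$ be admissible in the definition of $\tilde Y_g(M)$, and take $\lambda=I$. Then $P^-e=0$, so the last term in \eqref{Qid} is nonnegative. We get $IQ(u,u\psi)\geq\|u\psi\|_2^2$, hence $I\|u\|^2\geq1/\mu^*$. By \eqref{en}, every nonzero solution $z$ is admissible with $I=1$. Therefore
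$$1/\mu^*\leq\tilde Y_g(M)\leq2E(z).$$

Finally $\mu_1(f)=\sup_{\mathcal X}Q_f$. For $(u,\varphi)\in\mathcal X$, with the convention $\operatorname{sgn}0=1$, dominated convergence gives $Q_{f_{\tau,\eta}}(|u|,\varphi\operatorname{sgn}u)\to Q(u,\varphi)$ as $(\tau,\eta)\to(0,0)$. So $\mu_1\geq\mu^*$, and the positive solution $z_1$ of Proposition \ref{minmax} has $2E(z_1)\leq1/\mu^*$. We conclude that $2E(z_1)=\tilde Y_g(M)=1/\mu^*<S$.
\end{proof}

\section{Existence of infinitely many positive solutions}

It remains to bound $\mu_k$ from above. The embedding $W^{1,3/2}\subset L^3$ is not compact, so projections on finite dimensional spaces are of no use. We use instead that a function has few large Haar coefficients. Counts of this kind are classical in nonlinear approximation, see \cite{CDPX}, and the pointwise argument below follows Hedberg \cite{He}.

\begin{lemma}\label{genus}
For $\mu>0$ let $\mathcal Z_\mu=\{\psi;\ \|\psi\|_{W^{1,3/2}}\leq1,\ \|\psi\|_3\geq\mu\}$. If this set is not empty, there is a continuous odd map $\mathcal Z_\mu\to\R^l\setminus\{0\}$ with $l\leq C\mu^{-3}$.
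\end{lemma}
\begin{proof}
A partition of unity and local trivializations give a linear map $\psi\mapsto v$, where $v:\R^3\to\R^d$ has compact support, $d$ is fixed, and the $L^3$ and $W^{1,3/2}$ norms of $v$ and $\psi$ are comparable. Let $\psi\in\mathcal Z_\mu$, and let $h$ be the Hardy-Littlewood maximal function of $|\nabla v|$. Then $\|h\|_{3/2}\leq C$.

For a dyadic cube $J\subset\R^3$ with side $\ell_J$ and parent $\hat J$, let $v_J$ be the mean of $v$ on $J$, and put $c_J=\ell_J(v_J-v_{\hat J})\in\R^d$. The H\"older and Poincar\'e inequalities give
$$|c_J|\leq C\|v\|_3,\qquad|c_J|\leq C\ell_J^2\,h(x)\quad\text{for }x\in J .$$
For $t>0$, summing a geometric series, we obtain
\begin{equation}\label{count}
\#\{J;\ |c_J|>t\}=\int_{\R^3}\sum_{J\ni x,\ |c_J|>t}\ell_J^{-3}\,dx\leq C\int_{\R^3}(h/t)^{\frac32}\leq Ct^{-\frac32}.
\end{equation}
On the other hand, suppose that $|c_J|\leq t$ for all $J$. Since $v(x)=\sum_{J\ni x}c_J/\ell_J$ almost everywhere,
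$$|v(x)|\leq\sum_{J\ni x}\min\{t/\ell_J,\ C\ell_Jh(x)\}\leq C\big(t\,h(x)\big)^{\frac12},$$
and so $\mu\leq C\|v\|_3\leq Ct^{1/2}$. Fix $t=c\mu^2$, with $c$ so small that this is impossible. By \eqref{count}, there is an integer $n_0\leq C\mu^{-3}$ such that every $\psi\in\mathcal Z_\mu$ has at least one and at most $n_0$ coefficients with $|c_J|>t$.

Choose distinct numbers $s_J\in(0,1)$, one for each dyadic cube, and set
$$\Theta(\psi)=\Big(\sum_Js_J^{\,j}\,(|c_J|-t)_+\,c_J\Big)_{j=0,\dots,n_0-1}\in\R^{dn_0}.$$
This map is odd. It does not vanish, since Vandermonde matrices are invertible. It is continuous, since $\Theta(\psi)-\Theta(\psi')$ involves at most $2n_0$ cubes and the linear maps $\psi\mapsto c_J$ are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
If $(u,\psi)$ is a positive solution with $\psi\neq0$, then the scalar curvature of $u^4g$ is nonnegative and not identically zero. Hence $Y_g(M)>0$.

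Conversely, assume first (H), and normalize $R_g>0$ as in Section \ref{sex}. Let $f=f_{\tau,\eta}$, and let $\mathcal A\in\Gamma_k$ with $\mu=\min_{\mathcal A}Q_f>0$. The map $(u,\varphi)\mapsto\psi=D^{-1}(f(u)\varphi)$ is continuous into $W^{1,3/2}$ and odd in $\varphi$. On $\mathcal A$ it satisfies
$$\|\psi\|_{W^{1,3/2}}\leq C,\qquad\mu\leq\|f(u)\varphi\|_{3/2}\|\psi\|_3\leq C\|\psi\|_3,$$
with $C$ independent of $\tau$, $\eta$ and $k$. Lemma \ref{genus} gives $k\leq C\mu^{-3}$. Together with \eqref{low}, this shows that
$$C^{-1}k^{-\frac13}\leq\mu_k\leq Ck^{-\frac13}.$$
The solutions of Proposition \ref{minmax} thus have the stated energies, and their spinors are nonzero by \eqref{en}.

If $(M,g)$ is conformal to the round sphere, we apply this result to the round $\R P^3$, which is spin and satisfies (H). The solutions lift to positive solutions on $S^3$ with twice the energy.
\end{proof}

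\begin{thebibliography}{99}
\small
\bibitem{Am} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. 17 (2009).
\bibitem{AGHM} B. Ammann, J.-F. Grosjean, E. Humbert, B. Morel, \emph{A spinorial analogue of Aubin's inequality}, Math. Z. 260 (2008).
\bibitem{BM} W. Borrelli, A. Maalaoui, \emph{Some properties of Dirac-Einstein bubbles}, J. Geom. Anal. 31 (2021); arXiv:2005.04787.
\bibitem{BMM} W. Borrelli, A. Maalaoui, V. Martino, \emph{Conformal Dirac-Einstein equations on manifolds with boundary}, arXiv:2204.00031.
\bibitem{BG} J.-P. Bourguignon, P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992).
\bibitem{CK} H. Chen, S. Kim, \emph{Sharp quantitative stability of the Yamabe problem}, arXiv:2404.13961.
\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, H. Xu, \emph{Nonlinear approximation and the space $BV(\R^2)$}, Amer. J. Math. 121 (1999).
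\bibitem{DSW} B. Deng, L. Sun, J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, arXiv:2103.15360.
\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.
\bibitem{FG} A. Figalli, F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{GMM} C. Guidi, A. Maalaoui, V. Martino, \emph{Existence results for the conformal Dirac-Einstein system}, Adv. Nonlinear Stud. 21 (2021).
\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{Hi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986).
\bibitem{KF} E. C. Kim, T. Friedrich, \emph{The Einstein-Dirac equation on Riemannian spin manifolds}, J. Geom. Phys. 33 (2000).
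\bibitem{KS} D. Kinderlehrer, G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.
\bibitem{LP} J. M. Lee, T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).
\bibitem{LZ} Y. Y. Li, M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999).
\bibitem{MM} A. Maalaoui, V. Martino, \emph{Characterization of the Palais-Smale sequences for the conformal Dirac-Einstein problem and applications}, J. Differential Equations 266 (2019), 2493--2541; arXiv:1705.05260.
\bibitem{MM2} A. Maalaoui, V. Martino, \emph{A conformally invariant Dirac-type equation on compact spin manifolds: the effect of the geometry}, arXiv:2604.08738.
\bibitem{Sc1} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. 20 (1984).
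\bibitem{Sc2} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, 1991.
\bibitem{SY} R. Schoen, S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
\bibitem{St2} M. Struwe, \emph{Variational methods}, fourth edition, Springer, 2008.
\bibitem{XXY} K. Xu, T. Xu, M. Yang, \emph{Coupling perturbations of the conformal Einstein-Dirac system on round spheres}, arXiv:2610.32172.
\end{thebibliography}

\end{document}
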